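\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\jj}{\langle j\rangle}
\renewcommand{\phi}{\varphi}

\title{On random Hermite series and the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Paley--Zygmund and Salem--Zygmund theorems of Imekraz, Robert and Thomann for random Hermite series. Both follow from one application of Jensen's inequality to the Mehler kernel, without a Bernstein inequality, a net or a decomposition into frequency blocks. The random variables need not be symmetric or identically distributed. We also give elementary proofs of the optimality of the logarithm and of the required bound on the spectral function.
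\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof that a series of eigenfunctions of the harmonic oscillator, with suitable random coefficients, converges uniformly on $\R^d$.

The model for such results is the following theorem on the circle \cite{PZ}.

\begin{theo}[Paley--Zygmund]\label{torus}
Let $(\varepsilon_n)_{n\in\Z}$ be independent uniform random signs. If $\sum_n |c_n|^2\ln^\alpha(2+|n|)$ is finite for some $\alpha>1$, then $\sum_n\varepsilon_nc_ne^{inx}$ is almost surely a continuous function.
\end{theo}

It is usually deduced from the Salem--Zygmund bound for the maximum of a random trigonometric polynomial \cite{SZ,Kahane}. Tzvetkov \cite{Tz} extended it to compact manifolds. Imekraz, Robert and Thomann \cite[Theorems 2.5 and 2.6]{IRT} obtained the analogues of the Salem--Zygmund bound and of Theorem~\ref{torus} for an arbitrary basis of Hermite functions. These are the two results that we reprove.

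The argument of \cite{IRT} follows the classical scheme. The Gaussian decay of the spectral function confines the maximum of a partial sum to a ball, and a Bernstein inequality shows that the sum stays large near its maximum. This gives the Salem--Zygmund bound. The series is then cut into blocks at the frequencies $2^{2^\ell}$, which makes a subsequence of the partial sums converge, and a theorem on symmetric random vectors gives the whole sequence. A second proof in \cite{IRT} obtains continuity from the Dudley--Fernique entropy criterion. In the later works of Imekraz \cite{Im} and Imekraz--Latocca \cite{IL}, the decay and the Bernstein inequality serve to build a finite net on which the maximum is essentially attained. The shortest account we know is \cite[Section 3.1]{IL}. It treats Gaussian series with coefficients constant on each eigenspace, quotes the net from \cite{Im}, and keeps the blocks and the symmetry argument. For those series, \cite{IL} finds a condition which is necessary and sufficient.

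Our proof has a different structure. Put $T_p=\exp(-e^{-p}H)$, where $H$ is the harmonic oscillator. By Jensen's inequality, a random linear combination $v$ of Hermite functions satisfies
\begin{equation}\label{idea}
\E\Big[\sup_{x\in\R^d}|T_pv(x)|^p\Big]\le e^{dp}\sup_{y\in\R^d}\E\big[|v(y)|^p\big],\qquad p\ge1.
\end{equation}
The right-hand side involves only scalar random variables. Since $T_p$ is diagonal in the Hermite basis, we can write a given finite sum in the form $T_pv$, or in the form $\int_1^\infty T_pv\;p^{-1-\alpha/2}dp$, by changing its coefficients. The first form gives the Salem--Zygmund bound and the second gives the Paley--Zygmund theorem. No derivative is estimated, and neither $\R^d$ nor the spectrum is cut into pieces.

Several ideas come from earlier work. The use of $L^p$ norms with $p$ of order $\ln\lambda$ is classical; see \cite{BL,PRT} for random eigenfunctions. Bounding a supremum by an integral before taking expectations is the principle of \cite{GRR}, and writing a process as a smoothing operator applied to a rougher one is that of the factorization method \cite{DKZ}. Imekraz and Ouhabaz \cite{IO} applied the heat semigroup to sums of eigenfunctions in order to prove Bernstein inequalities. We have not found the present argument in the literature.

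\subsection{Functional setting}
Let $d\ge1$ and $H=-\Delta+|x|^2$. Let $(\phi_n)_{n\ge0}$ be any orthonormal basis of $L^2(\R^d)$, real or complex, with $H\phi_n=\lambda_n\phi_n$ and $\lambda_0\le\lambda_1\le\cdots$. The $\phi_n$ are Schwartz functions and $\lambda_n\in d+2\N$. As in \cite{IRT}, set
\[
I(j)=\{n:\ 2j\le\lambda_n<2j+2\},\qquad \gamma(1)=-\tfrac16,\qquad \gamma(d)=\tfrac d2-1\quad(d\ge2).
\]
We write $\jj=\max(1,j)$ in order to include $I(0)$, which is non-empty only for $d=1$. The exponent $\gamma(d)$ comes from the classical estimate
\begin{equation}\label{spec}
\sup_{x\in\R^d}\sum_{n\in I(j)}|\phi_n(x)|^2\le B_d^2\,\jj^{\gamma(d)},
\end{equation}
see \cite{Th,KT}. It is quoted in \cite{IRT} and \cite{IL}, and we prove it in Section~\ref{annex} for completeness. For a complex sequence $a=(a_n)$, define
\[
\|a\|_\cZ^2=\sum_{j\ge0}\jj^{\gamma(d)}\max_{n\in I(j)}|a_n|^2,
\]
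where an empty maximum is $0$. We use \eqref{spec} only through its consequence
\begin{equation}\label{var}
\sum_n|a_n\phi_n(y)|^2\le B_d^2\,\|a\|_\cZ^2,\qquad y\in\R^d.
\end{equation}

By Mehler's formula \cite{Th}, the integral kernel of $e^{-tH}$, $t>0$, is
\begin{equation}\label{mehler}
K_t(x,y)=(2\pi\sinh2t)^{-d/2}\exp\Big(-\frac{\tanh t}{4}|x+y|^2-\frac{\coth t}{4}|x-y|^2\Big).
\end{equation}
We need two properties of it:
\begin{equation}\label{kernel}
\int_{\R^d}K_t(x,y)\,dy\le1,\qquad\quad \int_{\R^d}\sup_{x\in\R^d}K_t(x,y)\,dy\le t^{-d}.
\end{equation}
Indeed, the exponent in \eqref{mehler} is a non-positive quadratic polynomial in $y$ with leading term $-\frac12\coth(2t)|y|^2$, so the first integral is at most $(\cosh 2t)^{-d/2}$. Since $\coth t\ge\tanh t$, the exponent is also at most $-\frac12\tanh(t)|y|^2$, so the second integral is at most $(2\sinh^2t)^{-d/2}$.

\subsection{The random variables}
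Let $(X_n)_{n\ge0}$ be independent real random variables such that, for some $\sigma>0$,\footnote{In \cite{IRT} the condition is printed with $r>0$, but both signs are used. For symmetric variables this makes no difference. In general both signs are needed, as a negative variable with a heavy tail shows.}
\begin{equation}\label{subg}
\E[e^{rX_n}]\le e^{\sigma^2r^2/2},\qquad r\in\R,\quad n\ge0.
\end{equation}
They are then centered, and finite sums with complex coefficients satisfy Khintchine's inequality
\begin{equation}\label{khin}
\E\Big[\Big|\sum_nb_nX_n\Big|^p\Big]^{1/p}\le2\sigma\sqrt p\,\Big(\sum_n|b_n|^2\Big)^{1/2},\qquad p\ge1.
\end{equation}
To check it, let $Y=\sum b_nX_n$ with $b_n$ real and $\sum b_n^2=1$. The inequality $|Y|^p\le(\frac p{er})^p(e^{rY}+e^{-rY})$ with $r=\sqrt p/\sigma$ gives $\E[|Y|^p]\le2(\sigma\sqrt{p/e})^p$. Separating real and imaginary parts costs a factor $\sqrt2\le\sqrt e$.

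\section{Main results}

\subsection{Uniform bounds and uniform convergence}
For a complex sequence $(c_n)_{n\ge0}$, put
\[
u_\lambda^\omega=\sum_{\lambda_n\le\lambda}c_nX_n(\omega)\phi_n,\qquad
\rho_\lambda=\sum_{0\le j\le\lambda/2}\jj^{\gamma(d)}\max_{n\in I(j)}|c_n|^2.
\]
The first statement is the Salem--Zygmund inequality of \cite[Theorem 2.5]{IRT}.

\begin{theo}\label{thSZ}
Assume \eqref{subg}. There is $C=C(d)$ such that for all $N\ge1$, all $\lambda\ge3$ and every sequence $(c_n)$,
\begin{equation}\label{sz}
\P\Big[\|u^\omega_\lambda\|_{L^\infty(\R^d)}^2\le C\sigma^2N\ln(\lambda)\,\rho_\lambda\Big]\ge1-\lambda^{-N}.
\end{equation}
\end{theo}

The second is the Paley--Zygmund theorem \cite[Theorem 2.6]{IRT}, where the $X_n$ were also assumed symmetric and identically distributed.

\begin{theo}\label{thPZ}
Assume \eqref{subg}, and suppose that for some $\alpha>1$
\begin{equation}\label{cond}
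\sum_{j\ge1}j^{\gamma(d)}(\ln j)^\alpha\max_{n\in I(j)}|c_n|^2<+\infty.
\end{equation}
Then, almost surely, the series $u^\omega=\sum_{n\ge0}c_nX_n(\omega)\phi_n$ converges uniformly on $\R^d$. In particular $u_\lambda^\omega\to u^\omega$ in $L^\infty(\R^d)$, and $u^\omega$ is a bounded continuous function which vanishes at infinity.
\end{theo}

The third gives the optimality assertion of \cite[Theorem 2.5]{IRT}. That assertion was derived from the lower bounds for random eigenfunctions in \cite{PRT}. Our proof is direct and the sequence is explicit.

\begin{theo}\label{thopt}
Let $d\ge2$, let the $X_n$ be standard Gaussian variables, and let $c_n=1$ for all $n$. There is $c=c(d)>0$ such that for $\lambda$ large
\[
\P\Big[\|u^\omega_\lambda\|_{L^\infty(\R^d)}^2\ge c\ln(\lambda)\,\rho_\lambda\Big]\ge1-\exp(-c\lambda^{d/6}).
\]
Thus, if $\ln\lambda$ is replaced in \eqref{sz} by any function which is $o(\ln\lambda)$, the probability there tends to $0$, whatever the constant.
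\end{theo}

The results of \cite{IRT} on radial series and on moduli of continuity are not considered here.

\subsection{Notations and plan}
We write $\|\cdot\|_\infty$ for the norm of $L^\infty(\R^d)$ and usually omit $\omega$. Unless other parameters are indicated, the positive constants $c,C$ depend only on $d$.

Section~\ref{proofs} contains the proofs of the three theorems, which do not depend on one another. Section~\ref{annex} contains the proof of \eqref{spec}. Besides Mehler's formula, these proofs quote two textbook results, Doob's maximal inequality and van der Corput's lemma, which are stated where they are used.

\section{Proof of the main results}\label{proofs}

\subsection{The heat kernel estimate}
Recall that $T_p=e^{-tH}$ with $t=e^{-p}$, so that
\[
T_p\phi_n=\exp(-e^{-p}\lambda_n)\,\phi_n.
\]

\begin{lemm}\label{key}
Let $v=\sum a_nX_n\phi_n$ be a finite sum, and put $A=2e^d\sigma B_d$. For every $p\ge1$,
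\[
\E\big[\|T_pv\|_\infty^p\big]^{1/p}\le A\sqrt p\,\|a\|_\cZ.
\]
\end{lemm}

\begin{proof}
Let $t=e^{-p}$. The positive measure $K_t(x,y)\,dy$ has mass at most $1$, so Jensen's inequality gives
\[
\|T_pv\|_\infty^p\le\sup_x\int_{\R^d}K_t(x,y)|v(y)|^p\,dy\le\int_{\R^d}\Big(\sup_xK_t(x,y)\Big)|v(y)|^p\,dy.
\]
Taking expectations and using \eqref{kernel}, we obtain \eqref{idea}, because $t^{-d}=e^{dp}$. By \eqref{khin} and \eqref{var}, $\E[|v(y)|^p]^{1/p}\le2\sigma B_d\sqrt p\,\|a\|_\cZ$ for every $y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thSZ}}
Take $p=N\ln\lambda$. Let $a_n=\exp(e^{-p}\lambda_n)c_n$ if $\lambda_n\le\lambda$, and $a_n=0$ otherwise. Then $u_\lambda=T_pv$, and $|a_n|\le e|c_n|$ because $e^{-p}\lambda\le1$. Lemma~\ref{key} gives
\begin{equation}\label{moment}
\E\big[\|u_\lambda\|_\infty^p\big]^{1/p}\le eA\sqrt{p\rho_\lambda}.
\end{equation}
By Markov's inequality, $\P\big[\|u_\lambda\|_\infty>e^2A\sqrt{p\rho_\lambda}\,\big]\le e^{-p}=\lambda^{-N}$. \qed

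\subsection{Proof of Theorem~\ref{thPZ}}
Define
\[
w_n=\int_1^\infty\exp(-e^{-p}\lambda_n)\frac{dp}{p^{1+\alpha/2}}
\ \ge\ \frac1e\int_{1+\ln\lambda_n}^\infty\frac{dp}{p^{1+\alpha/2}}
=\frac{2}{e\alpha}(1+\ln\lambda_n)^{-\alpha/2}.
\]
By \eqref{cond}, the sequence $a_n=c_n/w_n$ satisfies $\|a\|_\cZ<\infty$. Hence $R_m:=\|(a_n\mathbf 1_{n>m})_n\|_\cZ$ tends to $0$.

Let $S_m=\sum_{n\le m}c_nX_n\phi_n$. For $k>m$ and $v=\sum_{m<n\le k}a_nX_n\phi_n$, a comparison of coefficients shows that
\[
S_k-S_m=\int_1^\infty T_pv\,\frac{dp}{p^{1+\alpha/2}}.
\]
Therefore, by Lemma~\ref{key} and since $\alpha>1$,
\begin{equation}\label{mean}
\E\big[\|S_k-S_m\|_\infty\big]\le AR_m\int_1^\infty\frac{\sqrt p\;dp}{p^{1+\alpha/2}}=\frac{2AR_m}{\alpha-1}.
\end{equation}

It remains to pass to almost sure convergence. Doob's inequality \cite[\S14.6]{Wi} states that a non-negative submartingale $(Y_k)$ satisfies $\P[\sup_kY_k>\varepsilon]\le\varepsilon^{-1}\sup_k\E[Y_k]$ for all $\varepsilon>0$. It applies to $Y_k=\|S_k-S_m\|_\infty$, $k\ge m$, because the $X_n$ are independent and centered and the norm is convex. By \eqref{mean}, the variables $\sup_{k,l\ge m}\|S_k-S_l\|_\infty$ thus tend to $0$ in probability. They decrease with $m$, so they tend to $0$ almost surely. Hence $(S_m)$ is almost surely a Cauchy sequence in the Banach space of continuous functions vanishing at infinity. \qed

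\begin{rema}
The last paragraph applies whenever the partial sums are Cauchy in the mean. For instance, applying \eqref{moment} to each of the blocks of \cite{SZ}, one can replace \eqref{cond} by
\[
\sum_{\ell\ge0}2^{\ell/2}\Big(\sum_{2^{2^\ell}\le j<2^{2^{\ell+1}}}j^{\gamma(d)}\max_{n\in I(j)}|c_n|^2\Big)^{1/2}<+\infty.
\]
So Lemma~\ref{key} also replaces the net in the proof of the sharp sufficient condition of \cite{IL}.
\end{rema}

\begin{rema}
The same paragraph gives the $L^q$ result \cite[Theorem 2.2]{IRT} without the Maurey--Pisier theorem. Let $2\le q<\infty$, and assume only that the $X_n$ are independent, centered and bounded in $L^q(\Omega)$. For independent centered $Y_n$, the Marcinkiewicz--Zygmund inequality reads $\E[|\sum Y_n|^q]\le C_q\E[(\sum|Y_n|^2)^{q/2}]$. Applying it at each point of $\R^d$, and using Minkowski's inequality in $L^{q/2}$, we get
\[
\E\big[\|S_k-S_m\|_{L^q}^q\big]^{2/q}\le C_{q,X}\sum_{j:\,2j+2>\lambda_m}\ \max_{n\in I(j)}|c_n|^2\ \Big\|\sum_{n\in I(j)}|\phi_n|^2\Big\|_{L^{q/2}}.
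\]
As in \cite{IRT}, interpolation between \eqref{spec} and $\#I(j)\le C\jj^{d-1}$ bounds the last norm by $C\jj^\kappa$, with $\kappa=\frac2q(d-1)+(1-\frac2q)\gamma(d)$. So the series converges almost surely in $L^q(\R^d)$ if $\sum_{j\ge1}j^\kappa\max_{n\in I(j)}|c_n|^2<\infty$.
\end{rema}

\subsection{Proof of Theorem~\ref{thopt}}
We test $u_\lambda$ against disjoint bumps of width about $\lambda^{-1/2}$. Fix a real $\chi\in C_c^\infty((0,1)^d)$ with $\|\chi\|_{L^2}=1$. For $\lambda$ large, let $L=\lfloor\sqrt\lambda/(2\|\nabla\chi\|_{L^2})\rfloor$ and $M=L^d$. The $M$ functions
\[
f_i(x)=L^{d/2}\chi(Lx-i),\qquad i\in\{0,\dots,L-1\}^d,
\]
are orthonormal. They satisfy $\|f_i\|_{L^1}\le M^{-1/2}$ and $\langle Hf_i,f_i\rangle\le\lambda/4+d\le\lambda/2$. The last bound implies $\sum_{\lambda_n>\lambda}|\langle f_i,\phi_n\rangle|^2\le1/2$.

Let $X=(X_n)_{\lambda_n\le\lambda}$, a standard Gaussian vector in some $\R^D$. Let $\mathcal B$ be the family of the $2M$ real and imaginary parts of the vectors $(\int\phi_nf_i)_{\lambda_n\le\lambda}\in\C^D$. For every $b\in\mathcal B$ and every unit vector $h\in\R^D$,
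\begin{equation}\label{three}
|X\cdot b|\le M^{-1/2}\|u_\lambda\|_\infty,\qquad
\sum_{b'\in\mathcal B}|b'|^2\ge\frac M2,\qquad
\sum_{b'\in\mathcal B}(h\cdot b')^2\le1.
\end{equation}
The first inequality holds because $X\cdot b$ is the real or imaginary part of some $\int u_\lambda f_i$. The second follows from Parseval's identity and the tail bound above. The third is Bessel's inequality for the function $\sum h_n\phi_n$ and the system $(f_i)$.

We now select vectors greedily, in the manner of Dvoretzky and Rogers \cite{DR}. If $V\subset\R^D$ is a subspace of dimension at most $M/4$, then \eqref{three} gives $\sum_{b\in\mathcal B}\operatorname{dist}(b,V)^2\ge M/2-\dim V\ge M/4$, so one term is at least $1/8$. Hence there are $b_1,\dots,b_m\in\mathcal B$, with $m\ge M/4$, each at distance at least $1/\sqrt8$ from the span of the preceding ones.

Conditionally on $X\cdot b_1,\dots,X\cdot b_{k-1}$, the variable $X\cdot b_k$ is thus Gaussian with variance at least $1/8$. Whatever its conditional mean, its square exceeds $\frac18\ln M$ with conditional probability at least
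\[
\eta:=\P\big[X_0>\sqrt{\ln M}\,\big]\ge c\,(M\ln M)^{-1/2}.
\]
By the first inequality of \eqref{three}, for $M$ large,
\[
\P\big[\|u_\lambda\|_\infty^2\le\tfrac18M\ln M\big]\le(1-\eta)^{M/4}\le\exp(-M^{1/3}).
\]
This proves the theorem, since $M\ge c\lambda^{d/2}$, and $\rho_\lambda\le\lambda^{d/2}$ when $d\ge2$. \qed

\begin{rema}
In such an example $\rho_\lambda$ has to be unbounded. Indeed, suppose that $\|(c_n)\|_\cZ<\infty$. Apply \eqref{sz} with $N=2$ and $\lambda\in\N$ to the tails of the series. The Borel--Cantelli lemma then gives $\|u_\lambda\|_\infty=o(\sqrt{\ln\lambda})$ almost surely. In particular, the normalization $\|(c_n)\|_\cZ=1$ in the comment after Theorem 2.5 of the arXiv version of \cite{IRT} cannot be imposed. This does not affect that theorem.
\end{rema}

\section{Annex: the bound on the spectral function}\label{annex}

We deduce \eqref{spec} from \eqref{mehler}. Generating functions and oscillatory integrals are standard tools for this purpose; see \cite{Th,JLR}.

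Fix $x\in\R^d$ and put $s=|x|^2$ and $e_k=\sum_{\lambda_n=2k+d}|\phi_n(x)|^2$. Since $I(j)$ corresponds to $k=j-\lfloor d/2\rfloor$, it is enough to prove that $e_k\le C(1+k)^{\gamma(d)}$. Taking $y=x$ and $z=e^{-2t}$ in \eqref{mehler}, and continuing analytically, we get for $|z|<1$
\begin{equation}\label{gen}
\sum_{k\ge0}e_kz^k=\pi^{-d/2}(1-z^2)^{-d/2}\,\theta(z),\qquad\theta(z)=\exp\Big(-s\,\frac{1-z}{1+z}\Big).
\end{equation}
We have $|\theta|\le1$ in the disc, and $\theta(e^{2i\xi})=e^{is\tan\xi}$ for $|\xi|<\pi/2$.

Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} states the following. If $\psi$ is real and smooth on $(a,b)$ and $|\psi^{(m)}|\ge\Lambda>0$ there, with $\psi'$ monotone if $m=1$, then $|\int_a^be^{i\psi}|\le C_m\Lambda^{-1/m}$. For $\mu=\pm(2k+1)$, set
\[
\psi_\mu(\xi)=s\tan\xi-\mu\xi,\qquad\Lambda=s+|\mu|\ge1,\qquad\delta=\tfrac12\Lambda^{-1/3}.
\]
On the subinterval of $(0,\pi/2)$ where $s/\cos^2\xi\ge\Lambda/4$, we have $\psi_\mu'''\ge2s/\cos^2\xi\ge\Lambda/2$. On the complementary subinterval we have $s<\Lambda/4$, hence $|\mu|>3\Lambda/4$ and $|\psi_\mu'|\ge\Lambda/2$, and $\psi_\mu'$ is monotone. So the integral of $e^{i\psi_\mu}$ over any $[a,b]\subset[0,\pi/2]$ is $O(\delta)$. An integration by parts gives, for $g\in C^1([a,b])$,
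\begin{equation}\label{vdc}
\Big|\int_a^be^{i\psi_\mu}g\,d\xi\Big|\le C\delta\Big(|g(b)|+\int_a^b|g'|\,d\xi\Big).
\end{equation}

$\bullet$ Case $d=1$. Apply Cauchy's formula to \eqref{gen} on $|z|=r$ and let $r\to1$. Dominated convergence applies because $|1-r^2e^{4i\xi}|\ge r|1-e^{4i\xi}|$. The two half-circles give conjugate contributions, and $1-e^{4i\xi}=2\sin(2\xi)e^{i(2\xi-\pi/2)}$. Hence
\[
e_k\le C\,\Big|\int_0^{\pi/2}\frac{e^{i\psi_{2k+1}(\xi)}}{\sqrt{\sin2\xi}}\,d\xi\Big|.
\]
The two end intervals of length $\delta$ contribute $O(\delta^{1/2})$, and so does $[\delta,\pi/2-\delta]$ by \eqref{vdc}. Thus $e_k\le C\Lambda^{-1/6}\le C(1+k)^{-1/6}$.

$\bullet$ Case $d=2$. Put $e_{-1}=0$. By \eqref{gen}, $\pi(e_k+e_{k-1})$ is the coefficient of $z^k$ in $\theta(z)/(1-z)$, that is, the sum of the first $k+1$ Taylor coefficients of $\theta$. As $\theta$ is bounded and holomorphic, this is a Fourier partial sum of its boundary function. Dirichlet's formula gives
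\[
\pi^2(e_k+e_{k-1})=\int_{-\pi/2}^{\pi/2}e^{is\tan\xi}\,\frac{\sin(2k+1)\xi}{\sin\xi}\,d\xi=J_{-2k-1}-J_{2k+1},
\qquad J_\mu=\int_0^{\pi/2}\frac{\sin\psi_\mu(\xi)}{\sin\xi}\,d\xi.
\]
By \eqref{vdc}, the interval $[\delta,\pi/2]$ contributes $O(1)$ to $J_\mu$. On $(0,\delta]$ we have
\[
\frac{\sin\psi_\mu(\xi)}{\sin\xi}=\frac{\sin((s-\mu)\xi)}{\xi}+O(s\xi^2+\xi).
\]
This also contributes $O(1)$, since $s\delta^3\le1$ and $\int_0^T\frac{\sin\xi}\xi\,d\xi$ is bounded uniformly in $T\in\R$. As $e_{k-1}\ge0$, we conclude that $e_k\le C$.

$\bullet$ Case $d\ge3$. The function \eqref{gen} is the one for $d=2$, with the same $s$, multiplied by $\pi^{1-d/2}(1-z^2)^{1-d/2}$. This factor has non-negative Taylor coefficients. By the previous case, $e_k$ is therefore at most $C$ times the coefficient of $z^k$ in
\[
(1-z)^{-1}(1-z^2)^{1-d/2}=(1+z)(1-z^2)^{-d/2}.
\]
That coefficient is $\binom{\lfloor k/2\rfloor+d/2-1}{\lfloor k/2\rfloor}\le C(1+k)^{d/2-1}$. \qed

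\end{document}
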